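\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tn}[1]{|||#1|||}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Restricted Isometry of the Constrained Random Demodulator by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Harms, Bajwa, and Calderbank that the Constrained Random Demodulator (CRD) has the restricted isometry property. The rows of the sensing matrix are grouped by the amount of signal energy they receive. On each group, the measurement error is \emph{exactly} the average of a bilinear form over pairs of vectors from a small finite set, so a scalar tail bound and a union bound suffice. The argument also lowers the required sampling rate from order $\ell^3S\log^6W$ to order $\ell^2S\log(4S)\log^2(4W)$, with the same inverse-square dependence on the distortion. Here $S$ is the sparsity, $W$ the bandwidth, and $\ell$ the dependence distance of the modulating sequence. As in the original proof, the dependence distance refers to joint independence. An example shows that the theorem is false if only correlations are assumed to vanish.
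\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{nalog-to-digital} converters lose resolution as their speed increases, which makes Nyquist-rate acquisition of wideband signals expensive. If only $S$ of $W$ possible tones are present, far fewer samples can suffice. The usual certificate for this is the \emph{Restricted Isometry Property} (RIP), which says that the sampler nearly preserves the energy of every sparse signal. Checking this for one signal is easy. Our subject is the passage from one signal to all of them.

\subsection{Random Demodulation with Constrained Waveforms}
The \emph{Random Demodulator} (RD) of Tropp et al.\ \cite{tropp} multiplies its input by independent random signs, integrates, and samples at a rate $R\ll W$. Since rapid sign changes are hard to produce in hardware, Harms, Bajwa, and Calderbank \cite{hbc} allowed the signs to be dependent over a distance $\ell$. Their main theorem \cite[Theorem 1]{hbc} shows that the resulting \emph{Constrained Random Demodulator} (CRD) has the RIP once
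\begin{equation}\label{eq:old}
R\ge \mathrm{C}\,\ell^3\delta'^{-2}S\log^6W,
\end{equation}
where $\delta'$ is the distortion allowed in addition to a bias caused by the correlations.

Their proof splits the rows into independent families and applies the analysis of \cite{tropp} to each. That analysis needs a bound on the matrix entries, symmetrization, a self-bounding inequality, and a tail inequality for sums in a Banach space. Its core is a lemma of Rudelson and Vershynin \cite{rv}, which rests on Dudley's entropy integral and two covering estimates.

\subsection{Our Contributions: Averaging in Place of Approximation}
We give a proof that uses none of these tools. It has two elementary lemmas: a Bernstein bound for one fixed pair of vectors, and Maurey's empirical method \cite{pisier}. Maurey's method represents a sparse vector $x$ as the mean of a random vector $\xi$ with few possible values. If $Q$ is bilinear and $\xi'$ is an independent copy of $\xi$, then
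\begin{equation}\label{eq:identity}
Q(x,x)=\E\,Q(\xi,\xi').
\end{equation}
Thus a bound for $Q$ at finitely many points passes to $x$ \emph{with no approximation error}, even when $\xi$ is a coarse approximation of $x$. We apply \eqref{eq:identity} once to each group of rows of comparable energy. There is no telescoping sum, and the finite sets depend on neither the distortion nor the modulating sequence. The resulting rate is better than \eqref{eq:old} in both $\ell$ and the logarithms.

\subsection{Other Proofs of Restricted Isometry}
The closest earlier work is that of Haviv and Regev \cite{hr} on subsampled Fourier matrices, which is in the line of Bourgain \cite{bourgain}. Our rule for grouping rows, by the first Maurey approximant that exceeds a threshold, is theirs, and so is the count of the groups. Their simpler analysis approximates the signal on each group to relative accuracy $\delta'$ and needs a rate proportional to $\delta'^{-4}$, which is too weak for \eqref{eq:old}. To approach $\delta'^{-2}$, they add a telescoping sum inside every group. Identity \eqref{eq:identity} replaces that second layer, along with the estimates for the approximation error. Their method was refined in the language of generic chaining in \cite{bdjr}. More recently, Burstein, Iosevich, and Krause \cite{bik} obtained fewer logarithms at fixed distortion by encoding the corrections of an entropic descent algorithm; their theorem is stated with a factor $\delta'^{-5}$. These papers concern sampled rows and do not treat the CRD.

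A second line of work uses generic chaining, which streamlines the Rudelson--Vershynin argument \cite{dirksen} and controls suprema of chaos processes \cite{kmr}. For the RD, the best rate we know from this line is of order $\delta'^{-2}S\log^2S\log^2W$ \cite{zhang}. The block norms that we use appear in the chaining analysis of Nelson, Price, and Wootters \cite{npw}.

Averaging a quadratic form over Maurey samples is also an existing idea. Oliveira \cite[Lemma 5.1]{oliveira} uses it to transfer lower bounds from sparse vectors to arbitrary ones. What we add is the use of two independent samples on each Haviv--Regev group, with a sample size matched to that group.

\subsection{Organization and Notation}
Section~\ref{sec:background} recalls the matrix model, and Section~\ref{sec:crd} states the hypotheses and results. Appendix~\ref{app:proof} contains the entire proof. Appendix~\ref{app:example} explains why uncorrelated signs are not enough.

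Logarithms are natural, $\mathrm{C}$ is a universal constant that may differ between statements, and $\E^pX=(\E|X|^p)^{1/p}$. The standard basis vectors of $\mathbb{C}^W$ are $e_\omega$, and $\imath=\sqrt{-1}$. We assume throughout that $W\ge2$, $1\le S\le W$, and $R$ divides $W$. For $0\le r<R$, the notation $j\sim r$ means $rW/R\le j<(r+1)W/R$.

\section{Background: The Sensing Matrix}\label{sec:background}
\subsection{Matrix Representation}
Let $\mathrm{F}=[f_{j\omega}]$ be the unitary $W\times W$ Fourier matrix, so that $|f_{j\omega}|=W^{-1/2}$. A modulating sequence $\varepsilon\in\{\pm1\}^W$ defines the $R\times W$ demodulator matrix $\Phi$ through
\[
(\Phi x)_r=\sum_{j\sim r}\varepsilon_j(\mathrm{F}x)_j .
\]
This is the matrix $\mathrm{HDF}$ of \cite{tropp,hbc}.

\subsection{Restricted Isometry}
For a Hermitian matrix $\mathrm{A}$, let $\tn{\mathrm{A}}$ be the largest spectral norm of a principal submatrix of size at most $S$. Equivalently, it is the supremum of $|x^*\mathrm{A}x|$ over unit vectors with at most $S$ nonzero entries. The restricted isometry constant of order $S$ is
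\[
\delta_S=\tn{\Phi^*\Phi-\mathrm{I}}.
\]
Small restricted isometry constants guarantee stable recovery by $\ell_1$ minimization \cite{crt}.

\section{Constrained Random Demodulator}\label{sec:crd}
\subsection{Dependence Distance}
\begin{definition}\label{def:dep}
A modulating sequence has \emph{dependence distance at most $\ell$} if every $\varepsilon_j$ is uniform on $\{\pm1\}$ and, for every $j$, the vectors $(\varepsilon_i)_{i\le j}$ and $(\varepsilon_i)_{i\ge j+\ell}$ are independent.
\end{definition}

When $\ell\le W/R$, this has two immediate consequences.
\begin{itemize}
\item[(P1)] Within each residue class of $j$ modulo $\ell$, the $\varepsilon_j$ are independent uniform signs.
\item[(P2)] The even-numbered rows of $\Phi$ are independent, and so are the odd-numbered rows.
\end{itemize}
We use only (P1) and (P2). The proof in \cite[Appendix A]{hbc} uses the same two properties: the first to bound the entries, and the second to split the rows.

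The distance is formally defined in \cite{hbc} by the condition $\E[\varepsilon_j\varepsilon_{j+k}]=0$ for $|k|\ge\ell$, which is then treated as independence. That condition gives only pairwise independence, and Appendix~\ref{app:example} shows that the theorem fails if nothing more is assumed. We therefore read the hypothesis as the original proof does.

\subsection{The Expected Gram Matrix}
Because $\varepsilon_j^2=1$ and $\mathrm{F}$ is unitary, $\E[\Phi^*\Phi]=\mathrm{I}+\Delta$, where
\[
\Delta_{\alpha\omega}=\sum_r\ \sum_{\substack{j,k\sim r\\ j\ne k}}\overline{f_{j\alpha}}\,f_{k\omega}\,\E[\varepsilon_j\varepsilon_k].
\]
This is the bias matrix of \cite{hbc}. By the triangle inequality,
\begin{equation}\label{eq:bias}
\delta_S\le\tn{\Phi^*\Phi-\E[\Phi^*\Phi]}+\tn{\Delta}.
\end{equation}

\subsection{Main Results}
\begin{theorem}[Concentration of the Gram matrix]\label{thm:main}
Suppose that \emph{(P1)} and \emph{(P2)} hold. If $\delta'\in(0,1)$ and
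\begin{equation}\label{eq:new}
R\ge\mathrm{C}\,\ell^2\delta'^{-2}S\log(4S)\log^2(4W),
\end{equation}
then $\tn{\Phi^*\Phi-\E[\Phi^*\Phi]}\le\delta'$ with probability at least $1-e^{-\log^2(4W)}$.
\end{theorem}

The proof is in Appendix~\ref{app:proof}. Since $\log(4S)\le\log(4W)\le3\log W$ and $\log W\ge\log2$, condition \eqref{eq:old} with a suitable constant implies \eqref{eq:new}. Also $e^{-\log^2(4W)}\le W^{-1}$. Together with \eqref{eq:bias}, these facts give \cite[Theorem 1]{hbc}.

\begin{corollary}[RIP for the CRD]
Suppose that the modulating sequence has dependence distance at most $\ell$ and that $\ell$ divides $W/R$, or more generally that \emph{(P1)} and \emph{(P2)} hold. Let $\delta,\delta'\in(0,1)$ satisfy $\delta'<\delta-\tn{\Delta}$. If \eqref{eq:old} holds, then $\delta_S\le\delta$ with probability at least $1-W^{-1}$.
\end{corollary}

The reason for the rate is a balance between two effects. Ignoring logarithms, a Maurey sample of size $4^k$ locates the signal amplitude in each row to within $\eta_k=2^{-k}\sqrt{S/R}$. On rows whose amplitude is of order $\eta_k$, the sample is therefore no larger than a constant multiple of the signal, which is all that \eqref{eq:identity} needs. The logarithm of the number of samples grows like $4^k$, while the contribution of each such row shrinks like $\eta_k^2$. Their product is $S/R$ for every $k$.

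\section{Conclusions}
The RIP of the CRD follows from a scalar tail bound, a partition of the rows by energy, and an exact averaging identity. The law of the modulating sequence enters the concentration argument only through Lemma~\ref{lem:fixed}. An analogue of that lemma for Markov-generated sequences, which need not have a finite dependence distance, would extend the theorem to them. We have not considered the separate result of \cite{hbc} on recovery of random signals.

\appendices
\section{Concentration of the Gram Matrix}\label{app:proof}
For $y\in\mathbb{C}^W$, a row $r$, and a set of rows $J$, define
\[
\|y\|_{(r)}=\Big(\sum_{j\sim r}|(\mathrm{F}y)_j|^2\Big)^{1/2},\qquad
\|y\|_{(J)}=\max_{r\in J}\|y\|_{(r)},\qquad
\|y\|_*=\max_r\|y\|_{(r)},
\]
with $\|y\|_{(\emptyset)}=0$. These seminorms do not depend on $\varepsilon$. They satisfy
\begin{equation}\label{eq:norms}
\sum_r\|y\|_{(r)}^2=\|y\|_2^2,\qquad
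\|y\|_*\le\sqrt{W/R}\,\|\mathrm{F}y\|_\infty\le\|y\|_1/\sqrt R .
\end{equation}
Define the real-bilinear form
\[
Q_J(y,z)=\sum_{r\in J}\Re\Big((\Phi y)_r\overline{(\Phi z)_r}-\E\big[(\Phi y)_r\overline{(\Phi z)_r}\big]\Big).
\]
When $J$ contains all rows we write $Q$. Our task is to show that $|Q(x,x)|\le\delta'$ for all $S$-sparse unit vectors $x$. Put $L=\log(4W)$, and note that $L\ge2$.

We begin with two standard estimates, whose proofs are included.

\begin{lemma}[A Fixed Pair]\label{lem:fixed}
For fixed $J,y,z$, any $\lambda\in(0,1]$, and any $t>0$, the inequality
\begin{equation}\label{eq:fixed}
|Q_J(y,z)|\le22\,\ell\,\|y\|_{(J)}\|z\|_{(J)}\big(\lambda|J|+t/\lambda\big)
\end{equation}
fails with probability at most $2e^{-t}$.
\end{lemma}

\begin{IEEEproof}
For independent uniform signs $\theta_j$, real coefficients $c_j$, and an integer $q\ge1$, Khintchine's inequality states that
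\[
\E\Big(\sum_jc_j\theta_j\Big)^{2q}\le(2q-1)!!\,\|c\|_2^{2q}\le q^q\|c\|_2^{2q}.
\]
The triangle inequality for $\E^q$, applied to the squared real and imaginary parts, gives $\E^{2q}\sum_jc_j\theta_j\le\sqrt q\,\|c\|_2$ for complex coefficients as well. Split $(\Phi y)_r$ into its $\ell$ residue classes. By (P1) and the Cauchy--Schwarz inequality,
\[
\E^{2q}(\Phi y)_r\le\sqrt{q\ell}\,\|y\|_{(r)}.
\]
Hence each summand $X_r$ of $Q_J(y,z)$ is centered and satisfies $\E^qX_r\le qb$, where $b=2\ell\|y\|_{(J)}\|z\|_{(J)}$. We may assume $b>0$. Since $q^q\le e^qq!$,
\[
\E\exp\Big(\pm\frac{\lambda X_r}{2eb}\Big)\le1+\sum_{q\ge2}(\lambda/2)^q\le e^{\lambda^2/2}.
\]
Separating the even and odd rows by Cauchy--Schwarz and using (P2), we get
\[
\E\exp\Big(\pm\frac{\lambda Q_J(y,z)}{4eb}\Big)\le e^{\lambda^2|J|/4}.
\]
Markov's inequality and $8e<22$ finish the proof.
\end{IEEEproof}

Let $\mathcal{A}$ consist of the $4W$ vectors $\imath^p\sqrt{2S}\,e_\omega$ with $p\in\{0,1,2,3\}$. Let $\mathcal{A}_m$ be the set of averages of $m$ elements of $\mathcal{A}$, with repetition allowed. Then $|\mathcal{A}_m|\le e^{mL}$.

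\begin{lemma}[Maurey Sampling]\label{lem:maurey}
If $\|x\|_1\le\sqrt S$ and $m\ge1$, there is a random vector $\xi$ with values in $\mathcal{A}_m$ such that
\[
\E\xi=x\qquad\text{and}\qquad\E\|\xi-x\|_*\le\sqrt{\frac{8SL}{Rm}}.
\]
\end{lemma}

\begin{IEEEproof}
Since $\sum_\omega(|\Re x_\omega|+|\Im x_\omega|)\le\sqrt{2S}$ and $\mathcal{A}=-\mathcal{A}$, the vector $x$ is the mean of a probability distribution on $\mathcal{A}$. Let $\xi$ be the average of $m$ independent draws from it.

Each of the $4W$ variables $Y_{p,j}=\Re\big(\imath^p(\mathrm{F}(\xi-x))_j\big)$ is a centered average of $m$ independent variables in $[-a,a]$, where $a=\sqrt{2S/W}$. Hoeffding's lemma gives $\E e^{sY_{p,j}}\le e^{s^2a^2/(2m)}$. By Jensen's inequality, with $s=\sqrt{2mL}/a$,
\[
\E\max_{p,j}Y_{p,j}\le\frac1s\log\sum_{p,j}\E e^{sY_{p,j}}\le\frac Ls+\frac{sa^2}{2m}=a\sqrt{2L/m}.
\]
Now use $\|\mathrm{F}(\xi-x)\|_\infty\le\sqrt2\max_{p,j}Y_{p,j}$ and \eqref{eq:norms}.
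\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the least positive integer with $4^K\ge S$, so that $K\le\log(4S)$. Set
\[
\eta_k=2^{-k}\sqrt{S/R},\qquad m_k=4^k\lceil8L\rceil,\qquad t_k=5m_kL,\qquad\lambda=\frac{\delta'}{3234\,\ell}.
\]
For $m=m_k$, the bound in Lemma~\ref{lem:maurey} is at most $\eta_k$. Taking $\mathrm{C}=45\cdot3234^2$ in \eqref{eq:new}, we also have
\begin{equation}\label{eq:balance}
\sum_{k=1}^K\eta_k^2t_k\le\frac{45KSL^2}{R}\le\lambda^2.
\end{equation}

\emph{Step 1: A union bound.}
Any list of vectors $y_k\in\mathcal{A}_{m_k}$, $1\le k\le K$, defines a partition $J_1,\dots,J_K$ of the rows. Place $r$ in $J_k$ for the first $k<K$ such that $\|y_k\|_{(r)}>2\eta_k$, and in $J_K$ if there is no such $k$.

The set $J_k$ is determined by $y_1,\dots,y_k$. Thus the number of possible triples $(J_k,y,z)$ with $y,z\in\mathcal{A}_{m_k}$ is at most
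\[
e^{(m_1+\dots+m_k+2m_k)L}\le e^{4m_kL}.
\]
By Lemma~\ref{lem:fixed}, inequality \eqref{eq:fixed} holds with $t=t_k$ for every $k$ and every such triple, except with probability
\[
\sum_{k\ge1}2e^{-m_kL}\le4e^{-32L^2}\le e^{-L^2}.
\]
Fix a sequence $\varepsilon$ for which all these inequalities hold. From now on, expectations refer only to Maurey samples.

\emph{Step 2: The partition for a given signal.}
Let $x$ be an $S$-sparse unit vector, so that $\|x\|_1\le\sqrt S$. By Lemma~\ref{lem:maurey}, we can choose $y_k\in\mathcal{A}_{m_k}$ with $\|y_k-x\|_*\le\eta_k$ for each $k$. Fix the partition defined by these vectors. We claim that
\begin{equation}\label{eq:levels}
\|x\|_{(J_k)}\le6\eta_k\quad(1\le k\le K),\qquad\sum_{k=1}^K\eta_k^2|J_k|\le2.
\end{equation}
For $k\ge2$, a row $r\in J_k$ was not selected at stage $k-1$, so $\|x\|_{(r)}\le3\eta_{k-1}=6\eta_k$. For $k=1$, \eqref{eq:norms} gives $\|x\|_*\le2\eta_1$. This proves the first claim. If $r\in J_k$ with $k<K$, then $\|x\|_{(r)}>\eta_k$. The sum in \eqref{eq:levels} is therefore at most $\sum_r\|x\|_{(r)}^2+R\eta_K^2\le2$.

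\emph{Step 3: Averaging.}
For each $k$, let $\xi,\xi'$ be independent copies of the vector in Lemma~\ref{lem:maurey} with $m=m_k$. By \eqref{eq:levels},
\[
\E\|\xi\|_{(J_k)}\le\|x\|_{(J_k)}+\E\|\xi-x\|_*\le7\eta_k.
\]
The form $Q_{J_k}$ is fixed and bilinear, and Step 1 applies to every value of $(\xi,\xi')$. Using independence for the equality and again for the product of the two norms, we obtain
\[
|Q_{J_k}(x,x)|=\big|\E\,Q_{J_k}(\xi,\xi')\big|\le22\,\ell\,(7\eta_k)^2\big(\lambda|J_k|+t_k/\lambda\big).
\]
Summing over $k$ and applying \eqref{eq:balance} and \eqref{eq:levels} gives
\[
|Q(x,x)|\le1078\,\ell\,(2\lambda+\lambda)=\delta'.
\]
The event in Step 1 does not depend on $x$, so the theorem follows.
\end{IEEEproof}

\section{Uncorrelated Signs Do Not Suffice}\label{app:example}
Let $W$ be even and $R=W/2$. Take independent uniform signs $\sigma,\theta_0,\dots,\theta_{R-1}$, and set
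\[
\varepsilon_{2r}=\theta_r,\qquad\varepsilon_{2r+1}=\sigma\theta_r.
\]
The $\varepsilon_j$ are uniform and pairwise uncorrelated. A definition based on correlations alone would therefore give $\ell=1$ and $\Delta=0$. For $S=1$ and any fixed $\delta'$, condition \eqref{eq:old} holds when $W$ is large.

However, the zero-frequency column of $\Phi$ has entries $(1+\sigma)\theta_r/\sqrt W$, so
\[
\|\Phi e_0\|_2^2=(1+\sigma)^2/2\in\{0,2\}.
\]
Hence $\delta_1\ge1$ for every outcome, and the RIP fails with probability one.

\end{document}
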